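\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}

\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\gc{{\mathfrak C}}
\def\cb{{\mathcal B}}
\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}
\def\bc{{\mathbb C}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\f{\varphi}
\def\om{\omega}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}{Example}[section]

\begin{document}

\title[Unique ergodicity of noncommutative skew-products]
{An elementary proof of the unique ergodicity criterion for skew-products
on crossed product $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Crossed Product, Skew-Product, Cohomological Equation, Unique Ergodicity}
\subjclass[2020]{37A55, 46L30, 46L55}

\begin{abstract}
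Del Vecchio, Fidaleo and Rossi proved that, for a skew-product on
$\ga\rtimes_\alpha\bz$ over a uniquely ergodic $C^*$-dynamical system,
ergodicity, weak clustering and unique ergodicity are all equivalent to the
absence of nontrivial solutions of the cohomological equations. We prove their
theorem, in full generality, from the Cauchy--Schwarz inequality, the Riesz
representation theorem and weak compactness. No modular theory is needed. The
same argument shows, for an arbitrary unital $\ga$, that the skew-product is
uniquely ergodic with respect to the fixed-point subalgebra exactly when all
solutions are continuous.
\end{abstract}

\maketitle

\section{Introduction}

The skew-products of Anzai \cite{A} are the homeomorphisms of $X_o\times\bt$ of
the form $(x,z)\mapsto(\theta(x),f(x)z)$. If $\theta$ has a single invariant
probability measure $\mu_o$, a theorem of Furstenberg \cite{Fu} decides when the
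skew-product has a single one too. This happens exactly when the product of
$\mu_o$ with the Haar measure is ergodic, or equivalently when no equation
$g(\theta(x))f(x)^n=g(x)$ with $n\neq0$ has a nonzero measurable solution.

Skew-products on the noncommutative torus were introduced in \cite{OP}, and
Furstenberg's theorem was proved for them in \cite{DFGR}. Del Vecchio, Fidaleo
and Rossi \cite{DFR} then treated an arbitrary uniquely ergodic $C^*$-dynamical
system $(\ga,\theta,\om_o)$. The product space becomes a crossed product
$\ga\rtimes_\alpha\bz$, generated by $\ga$ and a unitary $V$. The skew-product
is the automorphism $\Phi$ which extends $\theta$ and sends $V$ to $uV$, for a
suitable unitary $u\in\ga$. The product measure becomes the state
$\om=\om_o\circ E$, where $E$ is the canonical expectation onto $\ga$. Their
main result, Theorem 9.2 of \cite{DFR}, says that the unique ergodicity of
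$\Phi$, the ergodicity of $\om$ and the weak clustering of $\om$ are each
equivalent to the triviality of the solutions of certain cohomological equations
in the GNS space of $\om_o$. When $\om_o$ has central support in the bidual, the
unknown may be taken in $\pi_{\om_o}(\ga)''$ instead.

The proof in \cite{DFR} has two substantial steps. To pass from ergodicity to
unique ergodicity, $\om$ is written as the barycentre of the gauge orbit of an
invariant state, and the argument of \cite{DFGR}, Theorem 4.5, is invoked. To
pass from vector solutions to operator solutions, Tomita--Takesaki theory is
used, through the polar decomposition of vectors with respect to the canonical
self-dual cone.

The aim of this note is a proof which needs neither step (Theorem \ref{main}).
It consists of three observations. First, every invariant state $\f$ satisfies
$$
|\f(V^na)|^2\leq\f(a^*a)=\om_o(a^*a)\,,\quad a\in\ga\,,
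$$
so its $n$-th Fourier coefficient is a vector of the GNS space, and this vector
solves the $n$-th equation. Second, the sum and the difference of the cyclic
vector and a normalised solution give two invariant states with midpoint $\om$.
Third, a vector solution prevents suitable Ces\`aro averages from tending to
zero, and their weak cluster points are operator solutions.

The first two observations also give the other theorem of \cite{DFR}, Theorem
10.7. It states that a classical skew-product is uniquely ergodic with respect
to the fixed-point subalgebra, in the sense of Abadie and Dykema \cite{AD}, if
and only if all solutions are continuous. For crossed products, necessity is
proved in \cite{DFR}, Proposition 10.6, and sufficiency is left open there.
Crismale, Del Vecchio, Griseta and Rossi \cite{CDGR} obtained sufficiency for
$\ga=C(X_o)$ with $X_o$ metrisable, and for actions of a wide class of amenable
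groups. Theorem \ref{fixed} gives it for a single automorphism and every unital
$\ga$. We know of no earlier proof for noncommutative $\ga$.

Our tools have classical antecedents. Comparing the fixed functionals of a
weighted composition operator with its $L^2$ fixed vectors is an idea from the
topological Wiener--Wintner theorems, see Robinson \cite{R}, Walters \cite{W}
and Schreiber \cite{S}, and see Fidaleo \cite{F} for a noncommutative theorem
with scalar weights. Lemma \ref{riesz} and its use in Theorem \ref{fixed} adapt
that idea to crossed products. The averaging in Lemma \ref{bounded} is the usual
proof of the Markov--Kakutani fixed-point theorem.

Sections \ref{prel} and \ref{skew} fix the notation and recall standard facts.
The two theorems are proved in Sections \ref{ue} and \ref{uefp}. The example in
Section \ref{ex} shows that the centrality assumption cannot be removed from
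the operator form of the criterion.

\section{Preliminaries}
\label{prel}

All $C^*$-algebras are unital, and none is assumed separable. Inner products
are linear in the first variable.

Let $\gamma$ be a $*$-automorphism of a $C^*$-algebra $\gc$, with fixed-point
subalgebra $\gc^\gamma$, and put $M_N:=\frac1N\sum_{k=0}^{N-1}\gamma^k$. For an
invariant state $\f$, we write $(\ch_\f,\pi_\f,U_\f,\xi_\f)$ for the covariant
GNS representation. Thus $U_\f$ is the unitary given by
$U_\f\pi_\f(x)\xi_\f=\pi_\f(\gamma(x))\xi_\f$; it fixes $\xi_\f$ and implements
$\gamma$. The state $\f$ is {\it ergodic} if it is extreme among the invariant
states, and {\it weakly clustering} if
$$
\lim_N\f(xM_N(y))=\f(x)\f(y)\,,\quad x,y\in\gc\,.
$$
The system $(\gc,\gamma)$ is {\it uniquely ergodic} if it has exactly one
invariant state. It is {\it uniquely ergodic with respect to the fixed-point
subalgebra} if each state of $\gc^\gamma$ extends to exactly one invariant
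state of $\gc$.

Since $\|M_N\circ\gamma-M_N\|\leq2/N$, for any state $\psi$ the weak-$*$ cluster
points of $(\psi\circ M_N)_N$ are invariant states, and they agree with $\psi$
on $\gc^\gamma$. Hence invariant extensions always exist, and the last
definition says that $\gc^\gamma$ separates the invariant states.

The following facts are well known. Proofs are included to keep the note
self-contained.

\begin{prop}
\label{std}
Let $\f$ be an invariant state of $(\gc,\gamma)$.
\begin{itemize}
\item[(a)] If $\f$ is the only invariant state, then $\f$ is weakly clustering,
$\gc^\gamma=\bc I$, and $\ker(U_\f-I)=\bc\xi_\f$.
\item[(b)] If $\f$ is weakly clustering, then it is ergodic.
\item[(c)] If the support $s$ of $\f$ in $\gc^{**}$ is central, then $\xi_\f$ is
separating for $\pi_\f(\gc)''$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By compactness, $\psi\circ M_N\to\f$ for every state $\psi$. The states span
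$\gc^*$, so $h(M_N(y))\to h(I)\f(y)$ for all $h\in\gc^*$, $y\in\gc$. The choice
$h=\f(x\,\cdot\,)$ gives weak clustering, and the choice $y\in\gc^\gamma$ gives
$y=\f(y)I$. If $U_\f\eta=\eta$ and $\eta\perp\xi_\f$, then
$h=\langle\pi_\f(\,\cdot\,)\xi_\f,\eta\rangle$ satisfies $h=h\circ M_N\to0$,
whence $\eta=0$.

(b) Let $\psi$ be an invariant state with $\psi\leq C\f$ for some $C>0$. Then
$|\psi(y)|^2\leq C\f(y^*y)$, so $\psi=\langle\pi_\f(\,\cdot\,)\xi_\f,\chi\rangle$
for some $\chi\in\ch_\f$. Weak clustering says that the bounded sequence
$\pi_\f(M_N(y))\xi_\f$ converges weakly to $\f(y)\xi_\f$. Therefore
$\psi(y)=\psi(M_N(y))\to\f(y)\psi(I)$, that is $\psi=\f$.

(c) Extend $\pi_\f$ to a normal representation of $\gc^{**}$ onto
$\pi_\f(\gc)''$. The central projection $\pi_\f(s)$ fixes the cyclic vector, so
it equals $I$. If $x\in\gc^{**}$ and $\pi_\f(x)\xi_\f=0$, then $xs=0$, and thus
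$\pi_\f(x)=0$.
\end{proof}

\section{The skew-product and its cohomological equations}
\label{skew}

The setting is that of \cite{DFR}. From now on, $(\ga,\theta)$ is uniquely
ergodic with invariant state $\om_o$, and $(\ch,\pi,U,\xi)$ is the covariant GNS
representation of $\om_o$. We fix a $*$-automorphism $\alpha$ of $\ga$ and a
unitary $u\in\ga$ such that
\begin{equation}
\label{inter}
u\,\alpha(\theta(a))=\theta(\alpha(a))\,u\,,\quad a\in\ga\,.
\end{equation}
The state $\om_o$ need not be faithful or $\alpha$-invariant.

The crossed product $\gb:=\ga\rtimes_\alpha\bz$ is the universal $C^*$-algebra
generated by $\ga$ and a unitary $V$ with $VaV^*=\alpha(a)$. The monomials
$V^na$, with $n\in\bz$ and $a\in\ga$, span a dense subspace, and there is a
conditional expectation $E:\gb\to\ga$ with $E(V^na)=\delta_{n,0}\,a$, see
\cite{D}, Chapter VIII.

By \eqref{inter} and universality, $\Phi(a):=\theta(a)$ and $\Phi(V):=uV$ define
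a $*$-automorphism of $\gb$, the {\it skew-product}. Its inverse is obtained in
the same way from $\theta^{-1}$ and $\theta^{-1}(u^*)$. We have $(uV)^n=u_nV^n$
for unitaries $u_n\in\ga$, with $u_0=I$. Setting $c_n:=\alpha^{-n}(u_n)$, we get
\begin{equation}
\label{mono}
\Phi(V^na)=V^nc_n\theta(a)\,,\quad n\in\bz\,,\ a\in\ga\,.
\end{equation}
In particular, the state $\om:=\om_o\circ E$ is invariant. Since $\Phi$ extends
$\theta$, {\it every $\Phi$-invariant state restricts to $\om_o$ on $\ga$}.

The unitaries $U_n:=\pi(c_n)U$ satisfy $U_n\pi(a)\xi=\pi(c_n\theta(a))\xi$. The
{\it cohomological equation} at the level $n$ has three forms:
\begin{align}
U_n\eta&=\eta\,,&&\eta\in\ch\,,\label{cohH}\\
U_nvU^*&=v\,,&&v\in\pi(\ga)''\,,\label{cohM}\\
c_n\theta(w)&=w\,,&&w\in\ga\,.\label{cohA}
\end{align}
We denote by $\ck_n\subset\ch$ and $W_n\subset\ga$ the closed subspaces of the
solutions of \eqref{cohH} and \eqref{cohA}, respectively.

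Finally, $\om((V^mb)^*V^na)=\delta_{m,n}\,\om_o(b^*a)$. Hence
$$
J_n\pi(a)\xi:=\pi_\om(V^na)\xi_\om\,,\quad a\in\ga\,,
$$
defines isometries $J_n:\ch\to\ch_\om$ with mutually orthogonal ranges $\ch_n$,
and $\xi_\om\in\ch_0$. From $V^maV^nb=V^{m+n}\alpha^{-n}(a)b$ and \eqref{mono}
we obtain
\begin{equation}
\label{grad}
\pi_\om(V^ma)\ch_n\subset\ch_{m+n}\,,\qquad U_\om J_n=J_nU_n\,.
\end{equation}

\section{Unique ergodicity and the cohomological equations}
\label{ue}

We first pass from invariant states to solutions.

\begin{lem}
\label{riesz}
For each $\Phi$-invariant state $\f$ and each $n\in\bz$, there is $\eta\in\ck_n$
such that $\f(V^na)=\langle\pi(a)\xi,\eta\rangle$ for all $a\in\ga$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality,
$$
|\f(V^na)|^2\leq\f\big((V^na)^*V^na\big)=\om_o(a^*a)=\|\pi(a)\xi\|^2\,.
$$
The Riesz theorem thus provides $\eta\in\ch$ with
$\f(V^na)=\langle\pi(a)\xi,\eta\rangle$ for all $a$. By \eqref{mono} and
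invariance,
$$
\langle U_n\pi(a)\xi,\eta\rangle=\f(\Phi(V^na))=\f(V^na)
=\langle\pi(a)\xi,\eta\rangle\,.
$$
So $U_n^*\eta=\eta$, that is $\eta\in\ck_n$.
\end{proof}

Next we pass from solutions to invariant states.

\begin{lem}
\label{split}
Let $n\neq0$, let $\eta\in\ck_n$ be a unit vector, and put $\zeta:=J_n\eta$.
Then
$$
\f_\pm(x):=\tfrac12\big\langle\pi_\om(x)(\xi_\om\pm\zeta),\xi_\om\pm\zeta\big\rangle\,,
\quad x\in\gb\,,
$$
are distinct $\Phi$-invariant states, and $\om=\frac12(\f_++\f_-)$.
\end{lem}

\begin{proof}
The vectors $\xi_\om\in\ch_0$ and $\zeta\in\ch_n$ are orthonormal, and $U_\om$
fixes both by \eqref{grad}. So $\f_\pm$ are invariant states. Expanding, we find
\begin{align}
(\f_++\f_-)(x)&=\om(x)+\langle\pi_\om(x)\zeta,\zeta\rangle\,,\label{sum}\\
(\f_+-\f_-)(x)&=\langle\pi_\om(x)\xi_\om,\zeta\rangle
+\langle\pi_\om(x)\zeta,\xi_\om\rangle\,.\label{diff}
\end{align}
The state $\frac12(\f_++\f_-)$ vanishes on $V^m\ga$ for $m\neq0$, by \eqref{sum}
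and \eqref{grad}. Being invariant, it restricts to $\om_o$ on $\ga$. Hence it
equals $\om$. As $\ch_{2n}\perp\ch_0$, \eqref{diff} gives
$(\f_+-\f_-)(V^na)=\langle\pi(a)\xi,\eta\rangle$, which is nonzero for some $a$
because $\xi$ is cyclic.
\end{proof}

Lastly we pass from vector solutions to operator solutions.

\begin{lem}
\label{bounded}
If \eqref{cohH} has a nonzero solution $\eta$ at the level $n$, then
\eqref{cohM} has a nonzero solution at the same level.
\end{lem}

\begin{proof}
The map $T(x):=U_nxU^*$ is an isometry of $\cb(\ch)$, continuous in the weak
operator topology. It preserves $\pi(\ga)$, since $T(\pi(a))=\pi(c_n\theta(a))$.
Moreover $\langle T(x)\xi,\eta\rangle=\langle x\xi,\eta\rangle$, since
$U^*\xi=\xi$ and $U_n^*\eta=\eta$.

Choose $a\in\ga$ with $\langle\pi(a)\xi,\eta\rangle=1$. The averages
$v_N:=\frac1N\sum_{k=0}^{N-1}T^k(\pi(a))$ lie in $\pi(\ga)$ and satisfy
$$
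\|v_N\|\leq\|a\|\,,\qquad\|T(v_N)-v_N\|\leq2\|a\|/N\,,\qquad
\langle v_N\xi,\eta\rangle=1\,.
$$
They therefore have a weak operator cluster point $v\in\pi(\ga)''$, for which
$T(v)=v$ and $\langle v\xi,\eta\rangle=1$.
\end{proof}

Theorem 9.2 of \cite{DFR} now follows.

\begin{thm}
\label{main}
Let $(\ga,\theta)$ be uniquely ergodic with invariant state $\om_o$. The
following are equivalent:
\begin{itemize}
\item[(i)] for every $n\neq0$, \eqref{cohH} has only the zero solution;
\item[(ii)] $(\ga\rtimes_\alpha\bz,\Phi,\om)$ is weakly clustering;
\item[(iii)] $(\ga\rtimes_\alpha\bz,\Phi,\om)$ is ergodic;
\item[(iv)] $\om$ is the only $\Phi$-invariant state of $\ga\rtimes_\alpha\bz$.
\end{itemize}
These conditions are always implied by
\begin{itemize}
\item[(v)] for every $n\neq0$, \eqref{cohM} has only the zero solution,
\end{itemize}
and are equivalent to it if the support of $\om_o$ in $\ga^{**}$ is central.
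\end{thm}

\begin{proof}
(i)$\Rightarrow$(iv) An invariant state restricts to $\om_o$ on $\ga$, and by
Lemma \ref{riesz} it vanishes on $V^n\ga$ for $n\neq0$. So it equals $\om$.

(iv)$\Rightarrow$(ii)$\Rightarrow$(iii) is Proposition \ref{std}, (a) and (b).

(iii)$\Rightarrow$(i) is Lemma \ref{split}, and (v)$\Rightarrow$(i) is Lemma
\ref{bounded}.

(i)$\Rightarrow$(v) If $v$ solves \eqref{cohM} with $n\neq0$, then $v\xi$ solves
\eqref{cohH}, so $v\xi=0$. When the support is central, Proposition \ref{std}
(c) gives $v=0$.
\end{proof}

\section{Unique ergodicity with respect to the fixed-point subalgebra}
\label{uefp}

We always have $\pi(W_n)\xi\subset\ck_n$. Following \cite{DFR}, Definition 10.1,
the solutions of \eqref{cohH} which lie in $\pi(W_n)\xi$ are called
{\it continuous}.

\begin{thm}
\label{fixed}
Let $(\ga,\theta)$ be uniquely ergodic. Then $(\ga\rtimes_\alpha\bz,\Phi)$ is
uniquely ergodic with respect to the fixed-point subalgebra if and only if
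$\ck_n=\pi(W_n)\xi$ for every $n\in\bz$.
\end{thm}

\begin{proof}
Suppose that all solutions are continuous, and let $\f,\psi$ be invariant states
which agree on $\gb^\Phi$. Fix $n$. By Lemma \ref{riesz}, there is $w\in W_n$
with
$$
(\f-\psi)(V^na)=\langle\pi(a)\xi,\pi(w)\xi\rangle\,,\quad a\in\ga\,.
$$
By \eqref{mono} we have $V^nw\in\gb^\Phi$, so the choice $a=w$ gives
$\pi(w)\xi=0$. Thus $\f$ and $\psi$ agree on every $V^n\ga$, and $\f=\psi$.

Conversely, suppose $\ck_n\neq\pi(W_n)\xi$. Proposition \ref{std} (a) gives
$\ck_0=\bc\xi$, so $n\neq0$. For $w\in W_n$, the element $w^*w$ is fixed by
$\theta$, hence scalar, and so $\|\pi(w)\xi\|=\|w\|$. Therefore $\pi(W_n)\xi$ is
closed, and some unit vector $\eta\in\ck_n$ is orthogonal to it. It remains to
see that the two distinct states $\f_\pm$ of Lemma \ref{split} agree on
$\gb^\Phi$.

Put $E_n(x):=E(V^{-n}x)$. The identities
$$
E_n(\Phi(x))=c_n\theta(E_n(x))\,,\qquad
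\langle\pi_\om(x)\xi_\om,\zeta\rangle=\langle\pi(E_n(x))\xi,\eta\rangle
$$
hold for monomials, and hence for all $x\in\gb$. If $x\in\gb^\Phi$, the first
gives $E_n(x)\in W_n$, and then the second gives
$\langle\pi_\om(x)\xi_\om,\zeta\rangle=0$. The same is true of $x^*$, so both
terms in \eqref{diff} vanish.
\end{proof}

Theorem 10.7 of \cite{DFR} is the following special case.

\begin{cor}
Let $\theta$ be a homeomorphism of a compact Hausdorff space $X_o$ with a unique
invariant Radon probability measure $\mu_o$, and let $f\in C(X_o;\bt)$. The map
$(x,z)\mapsto(\theta(x),f(x)z)$ is uniquely ergodic with respect to the
fixed-point subalgebra if and only if, for every $n\in\bz$, each solution
$g\in L^\infty(X_o,\mu_o)$ of $(g\circ\theta)f^n=g$ has a continuous
representative which satisfies the equation everywhere.
\end{cor}

\begin{proof}
Apply Theorem \ref{fixed} with $\ga=C(X_o)$, $\alpha={\rm id}$ and $u=f$, so
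that $\gb=C(X_o\times\bt)$ and $c_n=f^n$. Here $\ck_n$ consists of the solutions
in $L^2(X_o,\mu_o)$. All of them are bounded, because $g\in\ck_n$ implies
$|g|\in\ck_0=\bc1$.
\end{proof}

\section{An example}
\label{ex}

In Theorem \ref{main}, the centrality of the support is used only for
(i)$\Rightarrow$(v). That implication can fail without it.\footnote{The proof of
Theorem 9.2 in \cite{DFR} remarks in passing that (i)$\Rightarrow$(v) needs no
assumption on the support. The example corrects this remark. The statement of
that theorem is not affected.} We use the free shift, whose unique ergodicity is
known, see \cite{DF}.

\begin{examp}
Let $\ch$ have an orthonormal basis $(e_\sigma)$ indexed by the finite words
$\sigma$ in the alphabet $\bz$, and let $\xi$ be the vector of the empty word.
Let $\ga$ be generated by the isometries $s_je_\sigma:=e_{j\sigma}$, $j\in\bz$.
The unitary $U$ which adds $1$ to every letter implements an automorphism
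$\theta$ of $\ga$, with $\theta(s_j)=s_{j+1}$.

Since $s_i^*s_j=\delta_{i,j}I$, a dense subspace of $\ga$ is spanned by $I$, the
elements $x=s_jb$ with $b\in\ga$, and their adjoints. For such an $x$ we have
$\theta^k(x)^*\theta^l(x)=0$ when $k\neq l$, so $\|M_N(x)\|\leq\|x\|/\sqrt N$,
and every invariant state vanishes at $x$. Hence
$\om_o=\langle\,\cdot\,\xi,\xi\rangle$ is the only invariant state. As $\xi$ is
cyclic, the GNS representation is the given one. The strongly convergent
expression $I-\sum_js_js_j^*$ is the projection onto $\bc\xi$, and so
$\ga''=\cb(\ch)$.

Take $\alpha={\rm id}$ and $u=\lambda I$, where $\lambda\in\bt$ is not a root of
unity. Then $U_n=\lambda^nU$. Every nonempty word has an infinite orbit, so the
only eigenvectors of $U$ are the multiples of $\xi$. Thus (i) holds.

Now define $v\in\cb(\ch)$ by $ve_j:=\lambda^je_j$ on the words of one letter,
and $ve_\sigma:=0$ on all other words. Then $\lambda UvU^*=v\neq0$, and (v)
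fails at the level $n=1$.
\end{examp}

\end{document}
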